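\documentclass[reqno,oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremin}{Theorem}
\renewcommand{\thetheoremin}{\Alph{theoremin}}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Higher Airy structures and conformal blocks]{Higher Airy structures, nodal curves\\ and conformal blocks of $\W$ algebras}
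\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ward identities of a principal $\W$ algebra of rank at least two leave infinitely many undetermined constants in its conformal blocks. For every simple Lie algebra and every non-critical level, we construct a basis of conformal blocks on the sphere with generic regular or unramified irregular singularities. Its elements are formal series labelled by one complex number for each node of a completely reducible spectral curve, as proposed by Dijkgraaf and Vafa. We prove that they are complete, that they diagonalize commuting period operators, and that they recover the Seiberg--Witten curve. We also prove the Gaiotto--Teschner conjecture for all principal $\W$ algebras: generic irregular vectors of integer rank $n\geq 2$ can be expanded in descendants of an irregular vector of rank $n-1$, with one free parameter for each positive root. This was known for the Virasoro algebra. Both results rest on a higher quantum Airy structure attached to a node.
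\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Conformal blocks of the Virasoro algebra can be computed because the Ward identities determine the three-point block of generic Verma modules up to a factor. This fails for the principal $\W$ algebra of a simple Lie algebra $\mathfrak g$ of rank $\ell\geq 2$. If $\Delta_+$ is the set of positive roots, the Ward identities only reduce a three-point block to its values on the monomials in $|\Delta_+|-\ell$ modes, and the space of blocks has infinite dimension \cite{BW,FL}. The AGT correspondence \cite{AGT,Wyl} predicts a distinguished basis, labelled by the Coulomb parameters of a four-dimensional theory. That theory has no known Lagrangian, so there is no instanton sum to define the basis.

Irregular singularities raise a similar difficulty. They are described by irregular vectors, which are eigenvectors of the high modes of the algebra and obey differential equations in the eigenvalues \cite{BMT,GT}. Gaiotto and Teschner \cite{GT} conjectured that a Virasoro irregular vector of rank $n$ can be constructed as a formal series of descendants of an irregular vector of rank $n-1$. This defines the partition functions of Argyres--Douglas theories of type $A_1$. The conjecture was proved by Nagoya \cite{Nag}. Equations for $\W(\mathfrak{sl}_3)$ were derived in \cite{KMST}, but to our knowledge the expansion has not been constructed for $\ell\geq 2$. It has to depend on new parameters, since the intermediate weight accounts for only $\ell$ of the $|\Delta_+|$ expected ones.

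Both problems ask the same question. What are the missing labels of $\W$ conformal blocks, and how does one construct the block with given labels?

Dijkgraaf and Vafa \cite{DV1,DV2} proposed an answer. A rational one-form $\Lambda(z)\dd z$ with values in the Cartan subalgebra $\h$ defines a spectral curve which is a union of spheres. They meet at nodes lying over the zeroes of the functions $\ip{\alpha}{\Lambda}$, $\alpha\in\Delta_+$. The proposal is to distribute the screening charges of a free field integral among these nodes, and to use the filling numbers as labels. There are three obstacles to making this a theorem. The filling numbers have to be complex. Screening charges are attached to simple roots only, so the other nodes do not give Gaussian saddle points. Finally, one must show that no block is missed.

We remove these obstacles with the method of Borot, Bouchard, Chidambaram, Creutzig and Noshchenko \cite{BBCCN}. They let the $\W$ algebra act on a module over the Heisenberg algebra, and select modes generating a left ideal closed under commutators. They then apply a dilaton shift, which gives each selected mode a different derivative as its leading term. The result is a higher quantum Airy structure, and it has a unique partition function by \cite{KS}. We apply this method to a node. The partition function replaces the screening integral, and it needs neither integer parameters nor explicit formulas for the generators.

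\subsection{Main results}

Throughout the paper $\mathfrak g$ is any simple Lie algebra, and $\W$ is its principal $\W$ algebra at any non-critical level. Its generators $W^i(z)=\sum_m W^i_{(m)}z^{-m-1}$ are differential polynomials in an $\h$-valued Heisenberg field $J(z)$. We let them act on Fock modules after the dilaton shift $J\to J+\Lambda/t$, where $t$ is a formal parameter. A \emph{node of type $\alpha$} is a point where $\Lambda$ has no pole, $\ip{\alpha}{\Lambda}$ has a simple zero, and no other positive root vanishes on $\Lambda$.

\subsubsection{The partition function of a node}

Our first result is local. It is proved as Theorem~\ref{t:node}.

\begin{theoremin}\label{A}
Suppose that $\Lambda\in\h[\![z]\!]$ has a node of type $\alpha$ at $0$. For every $N\in\C$, the constraints
\[
W^i_{(m)}\psi=0,\qquad i\in\{1,\ldots,\ell\},\quad m\geq 0,
\]
have a unique formal solution $\psi_N$ with constant term $1$ in the shifted Fock module of charge $N\alpha$. The coefficient of $t^k$ in $\log\psi_N$ is a polynomial of degree at most $k+2$ in $N$ and the creation modes. For charges outside $\C\alpha$ there is no non-zero solution.
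\end{theoremin}

This system has $\ell-1$ more constraints than an Airy structure. The main point of the proof is that they cause no obstruction.

\subsubsection{A basis of conformal blocks}

Let $\Lambda\,\dd z$ have poles $q_1,\ldots,q_s,\infty$ of total order $D+2\geq 3$. We call $\Lambda$ \emph{admissible} if its leading coefficient at each pole is a regular element of $\h$ and all zeroes of the $\ip{\alpha}{\Lambda}$ in $\C$ are nodes. This holds for generic $\Lambda$. There are then $D$ nodes of each type, and we write $\alpha_p$ for the type of the node $p$. Choose charges $\lambda_1,\ldots,\lambda_s,\lambda\in\h$. The shifted Fock modules are Verma modules at the simple poles and Whittaker modules at the other poles. Set
\begin{equation}\label{e:N}
\mathcal N=\Big\{\bN=(N_p)_p\in\C^{D|\Delta_+|}\quad\Big|\quad \sum_j\lambda_j+\sum_pN_p\alpha_p=\lambda\Big\}.
\end{equation}
This affine space has dimension $D|\Delta_+|-\ell$. The results of Section~\ref{s:blocks} are summarized as follows.

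\begin{theoremin}\label{B}
Let $\Lambda$ be admissible.
\begin{itemize}
\item[(i)] For each $\bN\in\mathcal N$, the free field correlator with $\psi_{N_p}$ inserted at each node $p$ is a conformal block $\Phi_\bN$ of $\W$ over $\C(\!(t)\!)$.
\item[(ii)] The $\Phi_\bN$ are linearly independent. Every conformal block agrees, on any given finite set of vectors, with a linear combination of them.
\item[(iii)] The moderate blocks (Definition~\ref{d:block}) are exactly the superpositions $\mu(\Phi_\bullet)$ with $\mu\in\C[\mathcal N]^*(\!(t)\!)$. The residues of $J$ at the nodes act on them by commuting operators, whose joint eigenspace for $\bN$ is the line spanned by $\Phi_\bN$.
\item[(iv)] If $N_p=a_p/t$ and $t\to0$, the one-point functions of the $W^i$ define a Seiberg--Witten curve whose vanishing periods are the $a_p$.
\end{itemize}
\end{theoremin}

We use the word basis in the sense of (ii) and (iii). Three-point blocks are the case of three simple poles, where $D=1$.

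\subsubsection{Irregular vectors}

An irregular vector of rank $n$ depends on a charge $\lambda$ and on $\mathbf c=(c_1,\ldots,c_n)\in\h^n$. Its descendants form a module $\mathcal I^n_\lambda$, see Section~\ref{s:GTeq}. Let $\mathcal U\subset\h^n$ be the open set where $c_n$ and $c_{n-1}$ are regular and the ratios $\ip{\alpha}{c_n}/\ip{\alpha}{c_{n-1}}$, $\alpha\in\Delta_+$, are pairwise distinct.

\begin{theoremin}\label{C}
Let $n\geq2$, $\lambda\in\h$, $\bN\in\C^{\Delta_+}$ and $\lambda'=\lambda+\sum_\alpha N_\alpha\alpha$. There is an irregular vector of rank $n$ and charge $\lambda$ of the form
\[
I_\bN=\exp\Big(\sum_{k=1-n}^{-1}s_k+\int\omega_0\Big)\sum_{k\geq0}v_k,\qquad v_k\in\mathcal I^{n-1}_{\lambda'},
\]
where $v_0$ is the irregular vector of rank $n-1$. The functions $s_k$, the vectors $v_k$ and the closed one-form $\omega_0$ are regular on $\mathcal U$, polynomial in $\bN$, and homogeneous in $c_n$ of the degree given by their index. The leading exponent is
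\[
s_{1-n}=\frac{(-1)^n}{n(n-1)}\sum_{\alpha\in\Delta_+}N_\alpha\,\frac{\ip{\alpha}{c_{n-1}}^n}{\ip{\alpha}{c_n}^{n-1}}.
\]
Conversely, every moderate series in $\mathcal I^{n-1}_{\lambda'}$ (Section~\ref{s:GTconv}) which satisfies the eigenvalue equations of rank $n$ is, in a unique way, a superposition of the series $\sum_kv_k$ with the given $\lambda$ and $\lambda'$.
\end{theoremin}

For $\mathfrak{sl}_2$ the parameter $\bN$ is fixed by $\lambda'$, and we recover the expansion of \cite{GT,Nag}. In general there are $|\Delta_+|-\ell$ further parameters.

\subsubsection{Earlier work and scope}

For $\mathfrak{sl}_2$, the constraints of Theorem~\ref{A} are the Virasoro constraints of the $\beta$-ensemble. That Dijkgraaf--Vafa solutions span the solutions of the Virasoro constraints was argued in \cite{AMM}, and matrix models were applied to irregular blocks in \cite{NR,CR}. The idea of inserting locally determined states in a free field correlator is due to Kostov \cite{Kos}, and it underlies the Givental-like decomposition of \cite{BBCCN}. Airy structures for reducible curves were constructed in \cite{BKS} for $\mathfrak{gl}_r$ at the self-dual level. Those of \cite{BBCC,BCU} compute Whittaker vectors which the Ward identities already determine uniquely. Three-point blocks of type $A$ were studied through isomonodromy at the self-dual level in \cite{Gav}, and through complex powers of screening charges and topological strings in \cite{CPT1,CPT2}.

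All our series are formal, and we make no claim about convergence. This is the form in which the Gaiotto--Teschner conjecture is posed. At a simple pole of $\Lambda$, however, the highest weight is of order $1/t$. Thus Theorem~\ref{B} gives the three-point blocks to all orders in a large weight expansion, and not as analytic functions of the weights. We do not treat ramified singularities, which \cite{Nag} covers for $\mathfrak{sl}_2$.

\subsection{Outline}

Section~\ref{s:W} collects what we need about $\W$ algebras, dilaton shifts and free field correlators. In Section~\ref{s:node} we construct the partition function of a node. Theorem~\ref{B} is proved in Section~\ref{s:blocks} and Theorem~\ref{C} in Section~\ref{s:GT}. Section~\ref{s:phys} compares the results with matrix models and gauge theories.

\section{$\W$ algebras and shifted modules}\label{s:W}

\subsection{The free field realization}

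We identify $\h$ with its dual through a Weyl-invariant form $\ip{\cdot}{\cdot}$. Let $P_1,\ldots,P_\ell$ be homogeneous generators of the Weyl-invariant polynomials, with degrees $d_i$ and gradients $P_i'\colon\h\to\h$. Their Jacobian is
\begin{equation}\label{e:jac}
\det\big(P_1'(x),\ldots,P_\ell'(x)\big)=C\prod_{\alpha\in\Delta_+}\ip{\alpha}{x},\qquad C\neq0.
\end{equation}

Write $J(z)=\sum_mJ_mz^{-m-1}$, and $J[f]=\Res\ip{f(z)}{J(z)}\dd z$ for an $\h$-valued series $f$. The Heisenberg relations are
\begin{equation}\label{e:heis}
\big[J[f],J(z)\big]=f'(z).
\end{equation}
The Fock module $\F_\lambda$ of charge $\lambda$ is the ring of polynomials in the components of the creation modes $J_{-m}$, $m>0$. The positive modes act by derivations and $J_0=\lambda$. We write $\ket\lambda$ for the polynomial $1$. The mode $J_{-m}$ has \emph{energy} $m$, and $\mathsf L$ is the energy operator. Let $\F^\vee_\lambda$ be the graded dual, on which modes act from the right, and let $\overline\F_\lambda=(\F_\lambda^\vee)^*$ be the completion. The space $\F_0$ is the Heisenberg vertex algebra. Its fields $u(z)$ are the normally ordered differential polynomials in $J(z)$, and we set $u[\varphi]=\Res\varphi(z)u(z)\dd z$.

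We use the following description of $\W$, see \cite{FF}, \cite[Chapter 15]{FB} and \cite{Ara}. At non-critical level, the Miura map embeds $\W$ in $\F_0$ as a graded vertex subalgebra. It is freely generated by fields $W^i$ of conformal weight $d_i$, of the form
\[
W^i=P_i(J)+\text{terms containing derivatives of }J.
\]

\subsection{Dilaton shifts}

For a Laurent series $\Theta$ with coefficients in $\h$, the field $J+\Theta$ again satisfies \eqref{e:heis}. Substituting it for $J$ in all fields gives a new module structure on $\F_\lambda$, which we call the module \emph{shifted by $\Theta$}. Take $\Theta=\Lambda/t$. A term of $W^i$ containing a derivative has fewer than $d_i$ factors $J$, so
\begin{equation}\label{e:shift}
t^{d_i-1}W^i(z)=\text{scalar}+\ip{P_i'(\Lambda(z))}{J(z)}+\sum_{a=1}^{d_i-1}t^aX^i_a(z).
\end{equation}
Each term of $X^i_a$ has between $1$ and $a+1$ factors $J$, possibly differentiated. Its coefficient is a differential polynomial in $\Lambda$, as is the scalar term.

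We first look at a pole of $\Lambda$. Let $K=\C(\!(t)\!)$. The next lemma is a routine triangularity argument; compare \cite{BBCC} for $n=0$ and \cite{AY} for $\mathfrak{sl}_3$.

\begin{lem}\label{l:pole}
Let $\Lambda=cz^{-n-1}+O(z^{-n})$ with $c$ regular and $n\geq0$, and set $e_i=(n+1)(d_i-1)$. In $\F_\lambda\otimes K$ shifted by $\Lambda/t$, the vector $\ket\lambda$ is an eigenvector of $W^i_{(m)}$ for $m\geq e_i$. The ordered monomials in the other modes, applied to $\ket\lambda$, form a basis. If $n\geq1$, this also holds over $\C$ at $t=1$.
\end{lem}

\begin{proof}
Let $m=e_i-k$, and consider a term of \eqref{e:shift} with $b\geq1$ factors $J$. The remaining conformal weight $d_i-b$ is carried by factors $\Lambda$, which have a pole of order $n+1$, and by derivatives, each of which lowers the power of $z$ by one. The contribution of this term to $W^i_{(m)}$ therefore raises the energy by at most $k-n(b-1)$. For $k\leq0$ this gives the first claim.

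For $k>0$, the part of $t^{d_i-1}W^i_{(m)}$ which raises the energy by $k$ is $\ip{P_i'(c)}{J_{-k}}+O(t)$, and the correction vanishes if $n\geq1$. The $P_i'(c)$ form a basis of $\h$ by \eqref{e:jac}. Hence the ordered monomials give a basis of the associated graded space of the energy filtration.
\end{proof}

Thus we obtain a Verma module for $n=0$, and a Whittaker module of rank $n$ for $n\geq1$. Next we look at the nodes.

\begin{lem}\label{l:lin}
Let $\mathcal O$ be $\C[z]$ or $\C[\![z]\!]$, and let $\Lambda\in\h\otimes\mathcal O$ be such that all zeroes of $\prod_\alpha\ip\alpha\Lambda$ are simple. Then the $P_i'(\Lambda)$ form an $\mathcal O$-basis of
\[
\mathfrak a=\big\{f\in\h\otimes\mathcal O\quad\big|\quad\ip{\alpha_p}{f(p)}=0\ \text{ for every node }p\big\}.
\]
\end{lem}

\begin{proof}
If the reflection in $\alpha$ fixes $x$, it fixes $P_i'(x)$. Hence $P_i'(\Lambda)\in\mathfrak a$. The module $\mathfrak a$ is free of rank $\ell$, and the determinant of a basis is a unit times $\prod_p(z-p)$. By \eqref{e:jac} the same is true of the determinant of the $P'_i(\Lambda)$, so the transition matrix is invertible.
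\end{proof}

\subsection{Free field correlators}\label{s:corr}

Let $x_1,\ldots,x_r\in\C$ be distinct, and let $\lambda=\sum_a\lambda_a$. We write $u^{(a)}(z)$ for the field $u(z-x_a)$ acting on the $a$-th factor of $\bigotimes_a\F_{\lambda_a}$. The product of free field vertex operators at the $x_a$, applied to the vacuum and divided by $E=\prod_{a<b}(x_a-x_b)^{\ip{\lambda_a}{\lambda_b}}$, is a linear map
\[
\mathsf C\colon\bigotimes_a\F_{\lambda_a}\longrightarrow\overline\F_\lambda .
\]
By Wick's theorem, it is computed by applying the exponential of
\begin{equation}\label{e:wick}
\sum_a\sum_{m>0}\frac1m\Res_{z=x_a}z^m\ip{J^{(a)}(z)}{J_{-m}}+\sum_{a<b}\Res_{z=x_a}\Res_{z'=x_b}\ip{J^{(a)}(z)}{J^{(b)}(z')}\log\frac{z-z'}{x_a-x_b}
\end{equation}
and setting the creation modes of the $J^{(a)}$ to zero. Its matrix elements are polynomials in $\lambda_a$, $x_a$ and $(x_a-x_b)^{-1}$. We need three standard properties, see \cite[Chapters 5, 9 and 10]{FB}.

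\begin{itemize}
\item[(F1)] For $u\in\F_0$, the matrix elements of $u(z)\mathsf C$ and of $\mathsf Cu^{(a)}(z)$ are the expansions at $\infty$ and at $x_a$ of one rational function, with no other poles. In particular $u[\varphi]\mathsf C=\sum_a\mathsf Cu^{(a)}[\varphi]$ for every rational $\varphi$ with poles among $x_1,\ldots,x_r,\infty$. On the left, $\Res$ means the coefficient of $z^{-1}$ in the expansion at $\infty$.
\item[(F2)] We have $\dd\mathsf C=\sum_a\dd x_a\,\mathsf C\,\mathsf T^{(a)}-(\dd\log E)\,\mathsf C$. Here $\mathsf T=\sum_{m\geq0}\ip{J_{-m-1}}{J_m}$ is the translation operator, which satisfies $[\mathsf T,u(z)]=u'(z)$ for unshifted fields.
\item[(F3)] Replacing each $x_a$ by $\rho x_a$ replaces $\mathsf C$ by $\rho^{\mathsf L}\mathsf C\rho^{-\mathsf L}$.
\end{itemize}

Let $\Theta$ be rational with poles among $x_1,\ldots,x_r,\infty$, and shift each module by the local expansion of $\Theta$. A shifted field is a finite sum of unshifted fields multiplied by rational functions. Therefore (F1) remains true for shifted fields.

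\section{Higher quantum Airy structures from nodes}\label{s:node}

Fix $\alpha\in\Delta_+$. Let $R$ be the ring of polynomials in $N$ and in the Taylor coefficients of $\Lambda\in\h[\![z]\!]$, subject to $\ip\alpha{\Lambda(0)}=0$, in which we invert $\ip\alpha{\Lambda'(0)}$ and all $\ip\beta{\Lambda(0)}$ with $\beta\in\Delta_+\setminus\{\alpha\}$. In this section all spaces have coefficients in $R$. We shift by $\Lambda/t$ and set
\begin{equation}\label{e:Hloc}
H^i_m=t^{d_i-1}W^i_{(m)}=J[z^mP_i'(\Lambda)]+O(t),\qquad m\geq0.
\end{equation}
The scalar term of \eqref{e:shift} has no pole, so it does not contribute. The proof of Lemma~\ref{l:lin} applies over $R$, and shows that the $z^mP_i'(\Lambda)$ form a topological basis of
\[
\mathfrak a=\alpha^\perp\oplus z\h[\![z]\!].
\]
The summand $z\h[\![z]\!]$ provides each derivative exactly once. Up to the rescaling $J\to tJ$, $\hbar=t^2$, this is the degree one condition for a crosscapped higher quantum Airy structure \cite[Section 2.3]{BBCCN}. The summand $\alpha^\perp$ provides $\ell-1$ further constraints, whose leading terms are components of the charge.

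\subsection{The subalgebra property}

The modes \eqref{e:Hloc} generate the vacuum subalgebra of \cite[Section 3.3]{BBCCN}. We need the following form of its closure under commutators.

\begin{lem}\label{l:sub}
Let the charge and the vector $\psi$ be polynomial in $t$. If $H^i_m\psi=O(t^k)$ for all $i$ and all $m\geq0$, then $[H^i_m,H^j_n]\psi=O(t^{k+1})$ for all $i,j$ and $m,n\geq0$.
\end{lem}

\begin{proof}
Define the \emph{size} $|u|$ of a normally ordered monomial $u$ in the generators and their derivatives as the sum of the $d_i$ over its factors. The field $t^{|u|}u(z)$ contains no negative power of $t$. We claim that the polar part of $t^{|u|}u(z)\psi$ is $O(t^{k+1})$. For generators and their derivatives this is the hypothesis. For products, write ${:}AB{:}=A_{\rm reg}B+BA_{\rm pol}$, where $A_{\rm reg}$ and $A_{\rm pol}$ are the regular and polar parts in $z$. The claim follows by induction on the number of factors.

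The commutator formula reads
\[
[W^i_{(m)},W^j_{(n)}]=\sum_{l=0}^m\binom ml\big(W^i_{(l)}W^j\big)_{(m+n-l)},
\]
and only non-negative modes occur on the right. It remains to see that the monomials in $W^i_{(l)}W^j$ have size at most $d_i+d_j-2$. For $l\geq1$ this follows from the conformal weight.

For $l=0$, the monomials of size $d_i+d_j-1$ contain no derivative, so they form a polynomial $G(W^1,\ldots,W^\ell)$. The image of $W^i_{(0)}W^j$ in Zhu's Poisson algebra $\F_0/C_2(\F_0)=\C[\h]$ is $G(P_1,\ldots,P_\ell)$. It is also the Poisson bracket of $P_i$ and $P_j$, which vanishes because $J_0=0$ on $\F_0$. Hence $G=0$.
\end{proof}

The same induction shows that if $H^i_m\psi=0$ for all $i$ and $m\geq0$, then $u(z)\psi$ has no pole for any $u\in\W$.

\subsection{The partition function}

\begin{thm}\label{t:node}
There is a vector $\psi_N=1+O(t)$ in $\F_{N\alpha}[\![t]\!]$, with constant term $1$, which is annihilated by all $H^i_m$. After any specialization of $R$, every solution in $\F_{N\alpha}(\!(t)\!)$ is a scalar multiple of $\psi_N$. For a charge $\lambda\in\h\setminus\C\alpha$, the only solution is zero. The coefficient of $t^k$ in $\log\psi_N$ has degree at most $k+2$ in $N$ and the creation modes.
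\end{thm}

\begin{proof}
\emph{Uniqueness.} The lowest coefficient in $t$ of a non-zero solution is annihilated by $J[f]$ for all $f\in\mathfrak a$. Taking $f\in\alpha^\perp$ shows that the charge lies in $\C\alpha$. Taking $f\in z\h[\![z]\!]$ shows that this coefficient is a constant. Hence a solution without constant term vanishes.

\emph{Existence with a corrected charge.} We follow the induction of \cite{KS}, but we allow a charge $N\alpha+\phi(t)$ with $\phi\in t\alpha^\perp[\![t]\!]$. Suppose that $\phi$ and $\psi=1+O(t)$ are polynomial in $t$, and that
\[
H^i_m\psi=t^kr^i_m+O(t^{k+1}).
\]
For $k=1$ we take $\phi=0$ and $\psi=1$. Only finitely many $r^i_m$ are non-zero. There is thus a unique $R$-linear map $r$ on $\mathfrak a$, vanishing on all series of sufficiently high order, such that $r(z^mP_i'(\Lambda))=r^i_m$. Lemma~\ref{l:sub} gives
\[
J[f]\,r(g)=J[g]\,r(f),\qquad f,g\in\mathfrak a,
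\]
where the zero mode is evaluated at $t=0$, that is, $J_0=N\alpha$.

For $f,g\in z\h[\![z]\!]$ this says that $r$ is a closed polynomial one-form. Hence $r(f)=J[f]\chi$ for a polynomial $\chi$ without constant term. For $g\in\alpha^\perp$ we have $J[g]=0$, so $r(g)$ is a constant. We write it as $\ip g\nu$ with $\nu\in\alpha^\perp$. Altogether,
\[
r(f)=J[f]\chi+\ip{f(0)}\nu,\qquad f\in\mathfrak a.
\]
Replacing $(\psi,\phi)$ by $(\psi-t^k\chi,\phi-t^k\nu)$ removes the error at order $t^k$. In the limit we obtain an exact solution $(\psi,\phi)$.

\emph{The correction vanishes.} Let $S=\int_0^z\Lambda$ and $\mathsf D=t^2\partial_t+J[S]$. Since $J_0$ depends on $t$, the relation \eqref{e:heis} gives
\[
[\mathsf D,J(z)+\Lambda(z)/t]=\nu/z,\qquad \nu=t^2\phi'(t)\in\alpha^\perp[\![t]\!].
\]
Therefore $[\mathsf D,W^i_{(m)}]=\partial_\nu W^i_{(m)}$, where $\partial_\nu$ is the derivative with respect to the charge in the direction $\nu$. Subtract from $\mathsf D\psi$ a multiple of $\psi$ to obtain a vector $\chi$ without constant term. Applying $\mathsf D$ to $W^i_{(m)}\psi=0$ yields
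\[
H^i_m\chi+(\partial_\nu H^i_m)\psi=0.
\]
Suppose that $(\chi,\nu)\neq0$, and let $(\chi_k,\nu_k)$ be its lowest coefficient in $t$. Then $J[f]\chi_k+\ip{f(0)}{\nu_k}=0$ for all $f\in\mathfrak a$. Taking $f\in\alpha^\perp$ gives $\nu_k=0$, and then $\chi_k=0$, a contradiction. Hence $\nu=0$ and $\phi=0$.

\emph{The degree bound.} Give \emph{order} $1$ to $N$ and to each creation mode, and order $-1$ to $t$. Write $F=\log\psi_N=\sum_{k\geq1}t^kF_k$. We show by induction that all terms of $t^kF_k$ have order at most $2$.

Conjugation by $e^F$ replaces a positive mode $J_m$ by $J_m+(J_mF)$, and does not change the other modes. Modulo $t^k$, each conjugated mode thus has order at most $1$. By \eqref{e:shift}, the conjugate of $t^aX^i_a$ has order at most $1$ modulo $t^{k+1}$. The coefficient of $t^k$ in the equation $e^{-F}H^i_me^F\cdot1=0$ now shows that $t^kJ[f]F_k$ has order at most $1$ for every $f\in\mathfrak a$. As $F_k$ has no constant term, $t^kF_k$ has order at most $2$.
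\end{proof}

\subsection{Examples}

\begin{exa}
For $\mathfrak{sl}_2$, normalize $\ip\alpha\alpha=1$ and write $W=\frac12J^2+\kappa\partial J$. With $\Lambda=z$ the constraints are $H_m=J_{m+1}+tL_{m-1}$, where the $L_m$ are the unshifted Virasoro modes. We find
\[
\psi_N=1-t\Big(\frac N2J_{-1}^2+\frac{N(N-2\kappa)}4J_{-2}\Big)+O(t^2).
\]
\end{exa}

\begin{exa}\label{x:three}
For $\mathfrak{sl}_3$, add a decoupled boson and define $W^1,W^2,W^3$ by
\[
(\kappa\partial+J^1)(\kappa\partial+J^2)(\kappa\partial+J^3)=(\kappa\partial)^3+W^1(\kappa\partial)^2+W^2\kappa\partial+W^3,
\]
where the upper indices of $J$ label components. The shift $\Lambda=(z,1,-z)$ has a node whose type is the highest root, and the charge is $(N,0,-N)$. Up to a regular scalar, the shifted field $W^1-tW^2+t^2W^3$ is $(1-z^2)J^2+O(t)$. Its term of order $t$, applied to $1$, has the same polar part as $\kappa\big((z-1)\partial J^3-J^1\big)\cdot1$, namely $-\kappa N/z^2$.

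The two simple poles cancel, which is the vanishing of $\phi$ at first order. The double pole forces a term $t\kappa NJ^2_{-1}$ in $\psi_N$. Thus, for a root which is not simple, $\psi_N$ involves the bosons orthogonal to that root.
\end{exa}

\section{Conformal blocks from higher quantum Airy structures}\label{s:blocks}

\subsection{Definitions}

Let $\Lambda$ be admissible, and let $\Lambda\,\dd z$ have a pole of order $n_j+1$ at $q_j$ and of order $n_\infty+1$ at $\infty$. Set
\[
\Pi=\prod_j(z-q_j)^{n_j+1},\qquad\widetilde\Lambda=\Pi\Lambda\in\h[z].
\]
The polynomial $\widetilde\Lambda$ has degree $D$ and a regular leading coefficient $c_\infty$. It has the same nodes as $\Lambda$.

Let $\mathcal M_j=\F_{\lambda_j}\otimes K$ and $\mathcal M_\infty=\F^\vee_\lambda\otimes K$, shifted by the expansions of $\Lambda/t$ at $q_j$ and at $\infty$. By Lemma~\ref{l:pole}, whose proof applies equally at $\infty$, these are Verma or Whittaker modules.

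\begin{defin}\label{d:block}
A \emph{conformal block} is a $K$-linear form $\Phi(\xi;w)$ on $\mathcal M_\infty\otimes\bigotimes_j\mathcal M_j$ with the following property. For all $u\in\W$, the series $\Phi(\xi u(z);w)$ and $\Phi(\xi;u^{(j)}(z)w)$ are the expansions at $\infty$ and $q_j$ of one rational function, with no other poles.

Its \emph{state} is the linear form $v(\xi)=\Phi(\xi;\bigotimes_j\ket{\lambda_j})$. The block is \emph{moderate} if $v(\F_\lambda^\vee)\subset t^{-r}\C[\![t]\!]$ for some $r$.
\end{defin}

\begin{lem}\label{l:state}
Each value $\Phi(\xi;w)$ is equal to $v(\xi')$ for some $\xi'\in\mathcal M_\infty$ independent of $\Phi$. Moreover $v(\xi\mathcal H^i_m)=0$ for $m\geq0$, where the operators $\mathcal H^i_m$ are independent of $\Phi$, polynomial in $t$, and of the form
\begin{equation}\label{e:Hglob}
\mathcal H^i_m=J[f]-\sum_j\ip{f(q_j)}{\lambda_j}+O(t),\qquad f=z^mP_i'(\widetilde\Lambda).
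\end{equation}
On $\F_\lambda^\vee$, the operator $\mathcal H^i_m$ raises the energy by at most $m+D(d_i-1)$.
\end{lem}

\begin{proof}
The residue theorem gives the Ward identity
\[
\Phi(\xi W^i[\varphi];w)=\sum_j\Phi\big(\xi;W^{i,(j)}[\varphi]w\big)
\]
for rational $\varphi$ with poles among the $q_j$ and $\infty$. We can choose $\varphi$ to agree to high order with a given power of $z-q_j$ at $q_j$, and to vanish to high order at the other finite poles. This moves any mode from $q_j$ to $\infty$. The vector $\ket{\lambda_j}$ generates $\mathcal M_j$ by Lemma~\ref{l:pole}, so the first claim follows.

Now take $\varphi=z^m\Pi^{d_i-1}$. By Lemma~\ref{l:pole}, each $\ket{\lambda_j}$ is an eigenvector of $W^{i,(j)}[\varphi]$. Let $E^i_m$ be the sum of the eigenvalues, and set
\[
\mathcal H^i_m=t^{d_i-1}\big(W^i[\varphi]-E^i_m\big).
\]
The scalar term of \eqref{e:shift} cancels from this expression by the residue theorem. Since $\varphi P_i'(\Lambda)=f$, we get \eqref{e:Hglob}. Finally, $\Lambda=O(z^{n_\infty-1})$ at infinity. Counting powers of $z$ as in Lemma~\ref{l:pole}, a term with $b\geq1$ factors $J$ raises the energy on $\F^\vee_\lambda$ by at most $m+D(d_i-1)-n_\infty(b-1)$.
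\end{proof}

By Lemma~\ref{l:lin}, the polynomials $f$ in \eqref{e:Hglob} span a subspace of $\h[z]$ whose codimension is the number of nodes. This measures the failure of the Ward identities to determine a block.

\subsection{Construction of the blocks}

For each node $p$, let $\psi_{p}$ be the vector of Theorem~\ref{t:node} for the Taylor expansion of $\Lambda$ at $p$ and the charge $N_p\alpha_p$. Using the free field correlator at the points $q_j$ and $p$, define
\begin{equation}\label{e:Phi}
\Phi_\bN(\xi;w)=\xi\Big(\mathsf C\big(w\otimes\bigotimes_p\psi_p\big)\Big),\qquad\bN\in\mathcal N.
\end{equation}
Each coefficient in $t$ is a finite sum, and is polynomial in $\bN$. We write $v_\bN$ for the state of $\Phi_\bN$.

\begin{proof}[Proof of Theorem~\ref{B}(i)]
Let $u\in\W$. By (F1), at each order in $t$ the series of Definition~\ref{d:block} are the expansions of one rational function, with possible poles at the $q_j$, at $\infty$ and at the nodes. There is no pole at a node $p$, because $u^{(p)}(z)\psi_p$ is regular. For fixed $u$, $\xi$ and $w$, the orders of the poles at the $q_j$ and at $\infty$ are bounded independently of the order in $t$. The sum over all orders is therefore a rational function over $K$.
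\end{proof}

For $\mu\in\C[\mathcal N]^*(\!(t)\!)$, the \emph{superposition} $\mu(\Phi_\bullet)$ is obtained by applying $\mu$ to each value \eqref{e:Phi}, viewed as an element of $\C[\mathcal N](\!(t)\!)$. It is a moderate block.

\subsection{Completeness}

The space $\F_\lambda^\vee$ is freely generated by the positive modes. We identify it with the ring of polynomial functions on the affine space of linear forms $\eta\colon\h[z]\to\C$ whose restriction to $\h$ is $\lambda$. For $f\in\h[z]$, the operator $J[f]$ then acts as multiplication by $\eta(f)$.

\begin{prop}\label{p:spec}
The map
\[
\pi\colon\F_\lambda^\vee[\![t]\!]\longrightarrow\C[\mathcal N][\![t]\!],\qquad\pi(\xi)(\bN)=v_\bN(\xi),
\]
is surjective. Its kernel is the $t$-adic closure of $\sum_{i,m}\F^\vee_\lambda[\![t]\!]\,\mathcal H^i_m$.
\end{prop}

\begin{proof}
We first work modulo $t$. By \eqref{e:Hglob} and Lemma~\ref{l:lin}, the images of the $\mathcal H^i_m$ span the ideal generated by the affine functions $\eta(f)-\sum_j\ip{f(q_j)}{\lambda_j}$ with $f\in\mathfrak a$. This is the ideal of the affine subspace consisting of the forms
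\[
\eta_\bN(f)=\sum_j\ip{f(q_j)}{\lambda_j}+\sum_pN_p\ip{f(p)}{\alpha_p},\qquad\bN\in\mathcal N.
\]
On the other hand, $\psi_p=1$ modulo $t$. Hence \eqref{e:wick} shows that $v_\bN$ is the evaluation at $\eta_\bN$ modulo $t$. So $\pi$ reduces to the restriction of polynomials to this affine subspace, and both statements hold modulo $t$.

Surjectivity follows by successive approximation. The kernel is closed, and it contains the images of the $\mathcal H^i_m$ because each $\Phi_\bN$ is a block. Conversely, let $\pi(\xi)=0$. By the first paragraph we can write $\xi=\sum\xi_{i,m}\mathcal H^i_m+t\xi'$ with a finite sum. Then $t\pi(\xi')=0$, so $\pi(\xi')=0$, and we iterate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(iii)]
Let $\Phi$ be moderate. After multiplication by a power of $t$, its state extends to a continuous linear form $\F^\vee_\lambda[\![t]\!]\to\C[\![t]\!]$. By Lemma~\ref{l:state} and Proposition~\ref{p:spec}, this form equals $\mu\circ\pi$ for a unique $\mu$. A block is determined by its state, so $\Phi=\mu(\Phi_\bullet)$.

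By (F1), each coefficient in $t$ of $\Phi(\xi J(z);w)$ is then the expansion of a rational function. Its residue at $p$ is $\alpha_p(\widehat N_p\Phi)(\xi;w)$, where $\widehat N_p\Phi=\mu(N_p\Phi_\bullet)$. The operators $\widehat N_p$ commute. If $\Phi$ is a joint eigenvector with eigenvalue $\bN$, then $\mu$ vanishes on the ideal of the point $\bN$. Hence $\mu$ is a multiple of the evaluation at $\bN$.
\end{proof}

In particular, the line spanned by $\Phi_\bN$ has a characterization which does not refer to the construction \eqref{e:Phi}.

\begin{proof}[Proof of Theorem~\ref{B}(ii)]
Linear independence follows from the surjectivity of $\pi$.

The leading term of $z^mP_i'(\widetilde\Lambda)$ is $z^{m+D(d_i-1)}P_i'(c_\infty)$, and the $P_i'(c_\infty)$ form a basis of $\h$. Hence the $z^mP_i'(c_\infty)$ with $0\leq m<D(d_i-1)$ span a complement of $\mathfrak a$ in $\h[z]$. Let $\mathcal B\subset\F_\lambda^\vee$ be the polynomial ring generated by the corresponding functions $\eta(z^mP_i'(c_\infty))$ with $m>0$. Modulo $t$, the map $\pi$ restricts to an isomorphism $\mathcal B\to\C[\mathcal N]$.

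Use a subscript $\leq e$ for the part of energy at most $e$. By the last statement of Lemma~\ref{l:state}, the formula $(b,(\xi_{i,m}))\mapsto b+\sum\xi_{i,m}\mathcal H^i_m$ defines a map of finite-dimensional spaces
\[
\mathcal B_{\leq e}\oplus\bigoplus_{i,m}(\F^\vee_\lambda)_{\leq e-m-D(d_i-1)}\longrightarrow(\F^\vee_\lambda)_{\leq e},
\]
which depends polynomially on $t$. It is surjective at $t=0$, by comparison of leading terms. Hence it is surjective over $K$. Together with Lemma~\ref{l:state}, this shows that each value of an arbitrary block is $v(b)$ for some $b\in\mathcal B\otimes K$ independent of the block.

Finitely many values thus depend only on $v(b_1),\ldots,v(b_r)$, for some linearly independent $b_1,\ldots,b_r\in\mathcal B$. The functions $\pi(b_a)$ are linearly independent modulo $t$. We can therefore choose $\bN_1,\ldots,\bN_r\in\mathcal N$ such that the matrix $(v_{\bN_c}(b_a))_{a,c}$ is invertible. A linear combination of the $\Phi_{\bN_c}$ then takes the required values.
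\end{proof}

\subsection{The Seiberg--Witten limit}

In this subsection the $N_p$ are independent variables, and $\lambda$ is defined by \eqref{e:N}. Let $\xi_0\in\F^\vee_\lambda$ be the constant term, and set $\langle u(z)\rangle=v_\bN(\xi_0u(z))/v_\bN(\xi_0)$. The precise form of Theorem~\ref{B}(iv) is the following.

\begin{prop}
Set $N_p=a_p/t$. As formal series in the $a_p$, the limits
\[
y=\lim_{t\to0}\big(\Lambda+t\langle J\rangle\big),\qquad\phi_i=\lim_{t\to0}t^{d_i}\langle W^i\rangle
\]
exist and have rational coefficients. They satisfy $\phi_i=P_i(y)$. The $\phi_i$ have no pole at the nodes, $y-\Lambda$ has no pole at the $q_j$, and $\Res_{z=p}y\,\dd z=a_p\alpha_p$.
\end{prop}

\begin{proof}
Regard $v_\bN$ as a series in $t$, $\bN$ and the creation modes, and use the order from the proof of Theorem~\ref{t:node}. Each $\log\psi_p$ has order at most $2$. The terms of \eqref{e:wick} are of three kinds. Those with no derivative contribute terms of order at most $2$ to $\log v_\bN$. Those with one derivative translate the variables of $\psi_p$ by expressions of order at most $1$. Those with two derivatives lower the order by $2$.

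By the exponential formula, the rest of $\log v_\bN$ is a sum over connected graphs. The vertices are terms of the translated $\log\psi_p$, and the edges are terms of the third kind. A connected graph with $V$ vertices has at least $V-1$ edges. Hence $\log v_\bN$ has order at most $2$.

It follows that $\langle J\rangle$ has order at most $1$, and that the cumulants of two or more positive modes have order at most $0$. Thus $\Lambda+t\langle J\rangle$ and $t^{d_i}\langle W^i\rangle$ have order at most $0$. Their parts of order $0$ are series in the $a_p=tN_p$, and these are the limits. Neither the higher cumulants nor the terms of $W^i$ with derivatives contribute to order $0$, so $\phi_i=P_i(y)$. The statements on poles and residues follow from (F1) and Theorem~\ref{B}(i).
\end{proof}

Thus $y\,\dd z$ is the expansion of the tautological form on the cameral curve $\{P_i(y)=\phi_i(z)\}$. Its period on the cycle which vanishes at $p$ is $2\pi\mathrm i\,a_p\alpha_p$.

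\section{Irregular vectors from higher quantum Airy structures}\label{s:GT}

\subsection{The Gaiotto--Teschner equations}\label{s:GTeq}

Let $\mathcal I^n_\lambda$ be the module $\F_\lambda$ shifted by $\Theta_n=\sum_{m=1}^nc_mz^{-m-1}$, with coefficients depending on $\mathbf c$. It carries the flat connection
\[
\nabla=\dd+\sum_{m=1}^n\frac1m\ip{\dd c_m}{J_{-m}},
\]
which commutes with all shifted fields by \eqref{e:heis}. Let $c_n$ be regular. By Lemma~\ref{l:pole}, the generator $I=\ket\lambda$ satisfies a system of the form
\begin{equation}\label{e:GT}
W^i_{(m)}I=E^i_m(\mathbf c)\,I\quad\big(m\geq(n+1)(d_i-1)\big),\qquad\nabla I=U(\mathbf c)\,I,
\end{equation}
where $U$ is a one-form whose coefficients are polynomials in the modes of $\W$. This system makes sense in any $\W$-module with a connection. For $\mathfrak{sl}_2$ it is the system of \cite{GT}, solved for the derivatives.

\begin{defin}
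An \emph{irregular vector} of rank $n$ and charge $\lambda$ is the image of $\ket\lambda$ under a horizontal homomorphism of $\W$-modules with source $\mathcal I^n_\lambda$. In particular, it satisfies \eqref{e:GT}.
\end{defin}

We keep track of the degree in $c_n$ by substituting $\varepsilon c_n$ for $c_n$. Our target is $\mathcal I^{n-1}_{\lambda'}(\!(\varepsilon)\!)$, with its own connection extended trivially in the direction of $c_n$. By \eqref{e:heis}, multiplication by
\[
\mathsf e=\exp\big(\varepsilon\ip{c_n}{J_{-n}}/n\big)
\]
is a horizontal isomorphism of $\W$-modules $\mathcal I^n_{\lambda'}(\!(\varepsilon)\!)\to\mathcal I^{n-1}_{\lambda'}(\!(\varepsilon)\!)$. This is the case $\bN=0$ of Theorem~\ref{C}.

\subsection{Construction of the homomorphism}

As $\varepsilon\to0$, one node of each type approaches the pole. We separate these nodes by setting $z=\varepsilon x$. Then $\Theta_n(z)\dd z=t^{-1}\Lambda(x)\dd x$, with
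\[
t=\varepsilon^{n-1},\qquad\Lambda(x)=x^{-n-1}\big(c_n+c_{n-1}x+\varepsilon c_{n-2}x^2+\cdots+\varepsilon^{n-2}c_1x^{n-1}\big).
\]
The assumption $n\geq2$ ensures that $t$ is small. Since $\varepsilon^{\mathsf L}J(x)\varepsilon^{-\mathsf L}=\varepsilon J(\varepsilon x)$, the operator $\varepsilon^{\mathsf L}$ identifies the module shifted by $\Lambda/t$ with the module shifted by $\Theta_n$. Each mode is rescaled by a power of $\varepsilon$ which does not depend on the charge. The connection becomes $\nabla=\dd-t^{-1}J[\dd S]$. Here $S$ is the primitive of $\Lambda$ vanishing at infinity, and $\dd S$ is its differential along $\mathcal U$ at fixed $x$.

Let $\mathcal O(\mathcal U)$ be the ring of regular functions on $\mathcal U$. For each $\alpha\in\Delta_+$, Hensel's lemma gives a unique zero $x_\alpha\in\mathcal O(\mathcal U)[\![\varepsilon]\!]$ of $\ip\alpha\Lambda$ such that
\[
x_\alpha=-\frac{\ip\alpha{c_n}}{\ip\alpha{c_{n-1}}}+O(\varepsilon).
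\]
By the definition of $\mathcal U$, the elements $x_\alpha$, $x_\alpha-x_\beta$, $\ip\alpha{\Lambda'(x_\alpha)}$ and $\ip\beta{\Lambda(x_\alpha)}$ are units for $\beta\neq\alpha$. Theorem~\ref{t:node} therefore provides a vector $\psi_\alpha$ of charge $N_\alpha\alpha$ at $x_\alpha$. Using the correlator at the points $0$ and $x_\alpha$, set
\[
\Phi_\bN(w)=\mathsf C\Big(w\otimes\bigotimes_\alpha\psi_\alpha\Big)\in\overline\F_{\lambda'}[\![\varepsilon]\!],\qquad w\in\F_\lambda.
\]
Apply (F1) with $\varphi=x^m$, $m\in\mathbb Z$. The nodes do not contribute, so $\Phi_\bN$ commutes with all shifted modes of $\W$. Since $\varepsilon^{\mathsf L}$ maps $\overline\F_{\lambda'}[\![\varepsilon]\!]$ into $\F_{\lambda'}[\![\varepsilon]\!]$, we obtain a homomorphism of $\W$-modules
\[
\Psi_\bN=\mathsf e\,\varepsilon^{\mathsf L}\,\Phi_\bN\,\varepsilon^{-\mathsf L}\colon\ \mathcal I^n_\lambda\longrightarrow\mathcal I^{n-1}_{\lambda'}(\!(\varepsilon)\!),\qquad\Psi_\bN\ket\lambda=\ket{\lambda'}+O(\varepsilon).
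\]
Its coefficients are regular on $\mathcal U$ and polynomial in $\bN$.

The substitution $(\varepsilon,c_n)\to(\rho^{-1}\varepsilon,\rho c_n)$ preserves $\Theta_n$ and multiplies $x$ by $\rho$. It preserves $\varepsilon^{\mathsf L}\psi_\alpha$ by the uniqueness in Theorem~\ref{t:node}, and it preserves $\varepsilon^{\mathsf L}\mathsf C\varepsilon^{-\mathsf L}$ by (F3). Hence the coefficient of $\varepsilon^k$ in $\Psi_\bN$ is homogeneous of degree $k$ in $c_n$.

\subsection{The differential equations}\label{s:GTdiff}

On the Fock module at $x_\alpha$, with local coordinate $\zeta=x-x_\alpha$, consider the operator
\[
\mathsf D_\alpha=\dd+\dd x_\alpha\,\mathsf T-t^{-1}J[\dd S].
\]
The shifted current is $\widehat J(\zeta)=J(\zeta)+\Lambda(x_\alpha+\zeta)/t$. By \eqref{e:heis}, we have $[\mathsf D_\alpha,\widehat J]=\dd x_\alpha\,\partial_\zeta\widehat J$. This identity holds separately for the regular and polar parts, so it passes to normally ordered products:
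\[
[\mathsf D_\alpha,W^i(\zeta)]=\dd x_\alpha\,\partial_\zeta W^i(\zeta).
\]
It follows that $W^i(\zeta)\mathsf D_\alpha\psi_\alpha$ has no pole. The uniqueness argument of Theorem~\ref{t:node}, applied to the lowest coefficient in $\varepsilon$, gives $\mathsf D_\alpha\psi_\alpha=\omega_\alpha\psi_\alpha$ for a scalar one-form $\omega_\alpha$. Taking constant terms, and using $\psi_\alpha=1+O(t)$, we find
\[
\omega_\alpha=-t^{-1}N_\alpha\ip\alpha{(\dd S)(x_\alpha)}+O(1).
\]

We now differentiate $\Phi_\bN$ using (F2), and move $J[\dd S]$ through $\mathsf C$ using (F1). At $0$ this produces the connection of the source, and at $x_\alpha$ it produces $\mathsf D_\alpha$. Therefore
\[
\nabla\circ\Phi_\bN-\Phi_\bN\circ\nabla=-\omega\,\Phi_\bN,\qquad\omega=\dd\log E-\sum_\alpha\omega_\alpha,
\]
and the same equation holds for $\Psi_\bN$. Both connections are flat, so $\omega$ is closed. As $x_\alpha$ is a critical point of $\ip\alpha S$, we have
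\begin{equation}\label{e:omega}
\omega=\varepsilon^{1-n}\,\dd\sum_\alpha N_\alpha\ip\alpha{S(x_\alpha)}+O(1).
\end{equation}

Write $\omega=\sum_{k\geq1-n}\varepsilon^k\omega_k$. The form $\omega_k$ is closed, regular on $\mathcal U$, and homogeneous of degree $k$ in $c_n$. For $k\neq0$, Cartan's formula gives $\omega_k=\dd s_k$, where $ks_k$ is the contraction of $\omega_k$ with the Euler vector field of $c_n$. The homomorphism
\[
\exp\Big(\sum_{k\neq0}\varepsilon^ks_k+\int\omega_0\Big)\Psi_\bN
\]
is then horizontal. Define $\sum_k\varepsilon^kv_k=\exp(\sum_{k>0}\varepsilon^ks_k)\Psi_\bN\ket\lambda$. This gives the irregular vector $I_\bN$ of Theorem~\ref{C}. At $\varepsilon=0$ we have
\[
\ip\alpha{S(x_\alpha)}=-\frac{\ip\alpha{c_n}}{n\,x_\alpha^n}-\frac{\ip\alpha{c_{n-1}}}{(n-1)\,x_\alpha^{n-1}}=\frac{(-1)^n}{n(n-1)}\,\frac{\ip\alpha{c_{n-1}}^n}{\ip\alpha{c_n}^{n-1}},
\]
so \eqref{e:omega} yields the formula for $s_{1-n}$.

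\subsection{Completeness}\label{s:GTconv}

Fix $\mathbf c\in\mathcal U$ and the charges $\lambda,\lambda'$, and let $\mathcal N=\{\bN\mid\lambda+\sum N_\alpha\alpha=\lambda'\}$. We call $I\in\mathcal I^{n-1}_{\lambda'}(\!(\varepsilon)\!)$ \emph{moderate} if there is an $r$ such that, for every $e$, the component of energy $e$ of $\mathsf e^{-1}I$ is $O(\varepsilon^{e-r})$. Equivalently, $v=\varepsilon^{-\mathsf L}\mathsf e^{-1}I$ belongs to $\overline\F_{\lambda'}(\!(\varepsilon)\!)$.

The eigenvalue equations in \eqref{e:GT} say that $v$ is annihilated by the operators $\mathcal H^i_m$ constructed in Lemma~\ref{l:state}, for a single pole at $0$ and $\Pi=x^{n+1}$. They have the form
\[
\mathcal H^i_m=J[f]-\ip{f(0)}\lambda+O(\varepsilon),\qquad f=x^mP_i'(c_n+c_{n-1}x).
\]
The polynomial $c_n+c_{n-1}x$ has exactly one node of each type. The vectors $\Phi_\bN\ket\lambda$ solve these equations and are polynomial in $\bN$. Modulo $\varepsilon$, they are the correlators of the vectors $1$ placed at $0$ and at these nodes.

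These are the only facts used in the proof of Proposition~\ref{p:spec}, which therefore holds with $\varepsilon$ in place of $t$. Hence $v=\mu(\Phi_\bullet\ket\lambda)$, and so $I=\mu(\Psi_\bullet\ket\lambda)$, for a unique $\mu\in\C[\mathcal N]^*(\!(\varepsilon)\!)$. The series $\sum_k\varepsilon^kv_k$ differs from $\Psi_\bN\ket\lambda$ by a unit of $\C[\mathcal N][\![\varepsilon]\!]$. This completes the proof of Theorem~\ref{C}. \qed

\section{$\W$ constraints, matrix models and gauge theories}\label{s:phys}

\subsection{Matrix models}

If $\Lambda$ is a polynomial, then $\Pi=1$ and the equations of Lemma~\ref{l:state} are $W^i_{(m)}v=0$ for $m\geq0$. These are the $\W$ constraints of the quiver matrix model with potential $\int\Lambda$ \cite{DV1}. Theorem~\ref{B} describes their solutions for every $\mathfrak g$ and every non-critical level.

If $\alpha$ is simple, $\W$ is contained in the tensor product of a Virasoro algebra along $\alpha$ and the Heisenberg algebra of $\alpha^\perp$ \cite[Chapter 15]{FB}. By uniqueness, $\psi_N$ is then the solution of the Virasoro constraints, that is, the formal $\beta$-ensemble continued polynomially in its size. Example~\ref{x:three} shows that this description fails for the other roots. These roots account for all $|\Delta_+|-\ell$ parameters of the three-point blocks.

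\subsection{Gauge theories}

For $\mathfrak{sl}_r$ with three simple poles, $\dim\mathcal N=(r-1)(r-2)/2$. This is the dimension of the Coulomb branch of the theory $T_r$. For $\mathfrak{sl}_r$ and a polynomial $\Lambda$ of degree $D$, we get $\dim\mathcal N=(r-1)(rD-2)/2$. This is the genus of the Seiberg--Witten curve of the Argyres--Douglas theory $(A_{r-1},A_{rD-1})$. The blocks $\Phi_\bN$ thus have the number of parameters, and the classical limit, that the AGT correspondence requires.

\begin{ques}
Are the three-point blocks $\Phi_\bN$ Borel summable in $t$? For $\mathfrak{sl}_3$, are they the asymptotic expansions of the blocks proposed in \cite{CPT1,CPT2}?
\end{ques}

\end{document}
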